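\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}

\begin{document}
\title[Intersections containing a translate or a progression]
{Families whose intersections contain a translate or a progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a family of $k$-sets. A family $\cF$ is
{\em $r$-wise $\cH$-intersecting} if the intersection of any $r$ of its members
contains a member of $\cH$. Chung, Graham, Frankl and Shearer conjectured that if
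$\cH$ consists of the cyclic translates of one set, then a pairwise
$\cH$-intersecting family has density at most $2^{-k}$. Simonovits and S\'os
conjectured the same for three-term arithmetic progressions. We prove the sharp
bound $p^k$ for the $p$-biased measure in ranges of $p$ and $r$ that do not depend
on $k$. For the translates of any set in any finite abelian group it holds when
$r=2$ and $p\leq 1/16$, and when $r=6$ and $p\leq 1/2$. For $k$-term progressions it
holds when $r=2$ and $p\leq 1/6$, and when $r=4$ and $p\leq 1/2$. We determine the
extremal families, and we give a criterion for general $\cH$ whose range of $p$ is
best possible up to a factor of $3$. We do not settle the original conjectures,
which concern $r=2$ and $p=1/2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a finite set, let $k\geq 1$, and let $\cH$ be a non-empty family of
$k$-subsets of $X$. A family $\cF\subset 2^X$ is called
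{\sl $r$-wise $\cH$-intersecting} if $F_1\cap\dots\cap F_r$ contains a member of
$\cH$ for all $F_1,\dots,F_r\in\cF$, not necessarily distinct. When $r=2$ we just say
{\sl $\cH$-intersecting}. The simplest examples are the {\sl kernel systems}
$$
\cK(H)=\{F\subset X:H\subset F\},\qquad H\in\cH,
$$
which have $2^{|X|-k}$ members. The basic question is for which $\cH$ these examples
are the largest.

Chung, Graham, Frankl and Shearer \cite{CGFS} conjectured in 1986 that kernel systems
are largest for $r=2$ whenever $X=\Z_n$ and $\cH$ consists of the translates of a set
$B$. They proved this when $B$ is an interval, and Russell \cite{R} later gave another
proof. Griggs and Walker \cite{GW} verified the conjecture for each $B$ and infinitely
many $n$, and F\"uredi, Griggs, Holzman and Kleitman \cite{FGHK} settled the case
$|B|=3$. Simonovits and S\'os made the analogous conjecture for three-term arithmetic
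progressions in $[n]=\{1,\dots,n\}$, and also for triangles in a complete graph, see
\cite{CGFS,E}. The triangle case was proved by Ellis, Filmus and Friedgut \cite{EFF}.
It was extended to $K_4$ by Berger and Zhao \cite{BZ}, and to large cliques by Fang and
Huang \cite{FH}.

These problems have a weighted form. For $p\in(0,1)$ let
$$
\mu_p(\cF):=\sum_{F\in\cF}p^{|F|}(1-p)^{|X|-|F|}.
$$
Thus $\mu_p(\cK(H))=p^k$, and $p=1/2$ corresponds to counting. Any two members of an
$\cH$-intersecting family share at least $k$ points. So the theorems on
$k$-intersecting families give $\mu_p(\cF)\leq p^k$ if $p\leq\frac1{k+1}$, see
Ahlswede and Khachatrian \cite{AK} and Friedgut \cite{Fri}. In the same way, results of
Frankl \cite{F91,F19} give this bound for $r$-wise $\cH$-intersecting families if
$p=1/2$ and $k\leq 2^r-r-1$. These arguments ignore the structure of $\cH$, and they
need $p\to0$ or $r\to\infty$ as $k$ grows.

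We remove the dependence on $k$ for translates and for progressions.

\begin{theorem}\label{thm:translates}
Let $B$ be a $k$-subset of a finite abelian group $X$, and let
$\cH=\{B+g:g\in X\}$. Suppose that $r\geq 2$ and $0<p\leq\frac1{16}$, or that
$r\geq 6$ and $0<p\leq\frac12$. If $\cF\subset 2^X$ is $r$-wise $\cH$-intersecting, then
$$
\mu_p(\cF)\leq p^k,
$$
with equality iff $\cF$ is a kernel system.
\end{theorem}

In particular, for all $n$ and $B\subset\Z_n$, a family in which any six members have a
translate of $B$ in common has at most $2^{n-|B|}$ members.

We state the other results for several families. We say that
$\cA_1,\dots,\cA_r\subset 2^X$ are {\sl cross $\cH$-intersecting} if
$A_1\cap\dots\cap A_r$ contains a member of $\cH$ whenever $A_i\in\cA_i$ for all $i$.

\begin{theorem}\label{thm:AP}
Let $\cH$ be one of the following.
\begin{enumerate}
\item The family of $k$-term arithmetic progressions in $X=[n]$, where $n\geq k\geq3$.
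\item The family of vertex sets of $k$-cliques in a graph on $X$ with clique number $k$.
\end{enumerate}
Suppose that $r\geq r_0$ and $0<p\leq p_0$, where $(r_0,p_0)$ is one of $(2,\frac16)$,
$(3,\frac13)$ and $(4,\frac12)$. If $\cA_1,\dots,\cA_r$ are cross $\cH$-intersecting, then
\begin{equation}\label{eq:goal}
\mu_p(\cA_1)\cdots\mu_p(\cA_r)\leq p^{rk},
\end{equation}
with equality iff $\cA_1=\dots=\cA_r=\cK(H)$ for some $H\in\cH$.
\end{theorem}

Case (ii) includes the family of maximum matchings of an arbitrary hypergraph. Both
cases come from one criterion. For a real $K\geq1$ we call $\cH$ {\sl $K$-sparse} if,
for every $j\geq 0$, every set of $k+j$ points contains at most $K^j$ members of $\cH$.

\begin{theorem}\label{thm:sparse}
Let $\cH$ be $K$-sparse, and suppose that one of the following holds.
\begin{enumerate}
\item $r\geq2$ and $0<p\leq\frac1{3K}$.
\item $r\geq 3$, $K\leq\frac{2^r}{5r}$ and $0<p\leq\frac12$.
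\end{enumerate}
Then cross $\cH$-intersecting families $\cA_1,\dots,\cA_r$ satisfy \eqref{eq:goal},
with equality iff they are all equal to the same kernel system.
\end{theorem}

The range in (i) is best possible up to the factor $3$. Indeed, the family of all
$k$-subsets of $[k+2]$ is $K$-sparse with $K=k+1$. The sets of size at least $k+1$ form
an $\cH$-intersecting family for this $\cH$, and its measure exceeds $p^k$ when
$p>\frac1K$.

We stress that these theorems fall short of the conjectures of
Chung--Graham--Frankl--Shearer and Simonovits--S\'os. Our local argument gives
information only when $r(1-p)>1$, and the conjectures lie exactly on the boundary of
this range.

The proofs have two steps. First we show that in an optimal tuple of families, each
point that matters is rarely missed. For two families and the product of their measures
this is an argument of Pach and Tardos \cite{PT}, who used it with an entropy bound to
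limit the number of relevant coordinates of cross-intersecting families of vectors.
Second, we observe that random members of different families then seldom miss the same
point. This makes every relevant point beyond the first $k$ cost a constant factor,
which a sparse $\cH$ cannot repay. For translates the product inequality
\eqref{eq:goal} is false. To see this, take $|B|=|X|-1$ with $|X|$ large, let $\cA_1$
consist of the sets of size at least $|B|$, and let all other families be $\{X\}$. So in
that case we optimize the harmonic mean of the measures instead.

Section~\ref{sec:tools} contains the two steps just described. We prove
Theorems~\ref{thm:AP} and \ref{thm:sparse} in Section~\ref{sec:sparse}, and
Theorem~\ref{thm:translates} in Section~\ref{sec:translates}. In
Section~\ref{sec:words} we transfer the bounds to words over a finite alphabet.

\section{Tools}\label{sec:tools}
Throughout, $r\geq2$, $p\in(0,1)$ and $q=1-p$. An {\sl up-set} is a family closed under
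taking supersets. We use two known results.

\begin{fact}[{see \cite[Theorem 2.38]{G}}]\label{fact:power}
If $\cA$ is an up-set and $\gamma\geq1$, then $\mu_{p^\gamma}(\cA)\leq\mu_p(\cA)^\gamma$.
\end{fact}

\begin{fact}[{Kneser, see \cite[Theorem 5.5]{TV}}]\label{fact:kneser}
Let $J$ and $B$ be non-empty subsets of a finite abelian group, and let
$L=\{g:J+B+g=J+B\}$. Then $|J+B|\geq|J+L|+|B+L|-|L|$.
\end{fact}

By a {\sl system} we mean an $r$-tuple $(\cA_1,\dots,\cA_r)$ of non-empty cross
$\cH$-intersecting families. It is {\sl saturated} if no $\cA_i$ can be enlarged. The
families of a saturated system are up-sets. For an up-set $\cA$ and a point $v\in X$ let
$$
\cA^+:=\{A\subset X:A\cup\{v\}\in\cA\},\qquad
\cA^-:=\{A\subset X:A\setminus\{v\}\in\cA\}.
$$
Then $\cA^-\subset\cA\subset\cA^+$. We say that $\cA$ {\sl depends on $v$} if
$\cA^-\neq\cA^+$.

Given a saturated system, we always write $S$ for the set of points on which at least
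one of its families depends, and we put
$$
\cG:=\{H\in\cH:H\subset S\},\qquad j:=|S|-k.
$$

\begin{lemma}\label{lem:support}
A saturated system is cross $\cG$-intersecting, and $S$ is the union of the members of
$\cG$. In particular $j\geq0$. If $j=0$, then $S\in\cH$ and $\cA_i=\cK(S)$ for all $i$.
\end{lemma}

\begin{proof}
If $A_i\in\cA_i$ then $A_i\cap S\in\cA_i$, which gives the first statement. Suppose that
$v$ lies in no member of $\cG$. Then replacing $\cA_i$ by $\cA_i^+$ keeps the families
cross $\cG$-intersecting. By saturation $\cA_i=\cA_i^+$ for every $i$, so $v\notin S$.
Finally, if $j=0$ then $\cG=\{S\}$ and $\cA_i\subset\cK(S)$, and saturation gives equality.
\end{proof}

Let $e_i(v)$ be the probability that a $\mu_p$-random set misses $v$, conditioned on
belonging to $\cA_i$. Then
\begin{equation}\label{eq:pm}
\mu_p(\cA_i^+)=\frac{1-e_i(v)}p\,\mu_p(\cA_i),\qquad
\mu_p(\cA_i^-)=\frac{e_i(v)}q\,\mu_p(\cA_i).
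\end{equation}
Hence $e_i(v)\leq q$, with strict inequality iff $\cA_i$ depends on $v$.

The {\sl $i$-th exchange at $v$} replaces $\cA_i$ by $\cA_i^-$, and replaces $\cA_\ell$ by
$\cA_\ell^+$ for every $\ell\neq i$. The new families are cross $\cH$-intersecting, because
$$
(A_i\setminus\{v\})\cap\bigcap_{\ell\neq i}(A_\ell\cup\{v\})\subset A_1\cap\dots\cap A_r.
$$
The next lemma extends the argument of \cite{PT} to $r$ families.

\begin{lemma}\label{lem:product}
Let $z\in(0,1)$ satisfy $(p+qz)^r\leq z$. If a system maximizes
$\prod_i\mu_p(\cA_i)$, then it is saturated, and
$$
e_i(v)\leq\frac{qz}{p+qz}\qquad\text{for all $v\in S$ and all $i$.}
$$
\end{lemma}

\begin{proof}
Saturation is clear. Fix $v\in S$ and let $y_i=\mu_p(\cA_i^-)/\mu_p(\cA_i^+)\in[0,1]$.
Then $\mu_p(\cA_i)=(p+qy_i)\mu_p(\cA_i^+)$ and $e_i(v)=qy_i/(p+qy_i)$. The $i$-th exchange
does not increase the product, so
$$
y_i\leq\prod_{\ell=1}^r(p+qy_\ell)\qquad\text{for every $i$.}
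$$
Since $v\in S$, some $y_\ell$ is less than $1$, and so is the right-hand side. Therefore
$y=\max_iy_i$ satisfies $y<1$ and $y\leq(p+qy)^r$. The function $f(x)=(p+qx)^r-x$ is
strictly convex on $[0,1]$, with $f(z)\leq0$ and $f(1)=0$. Thus $f<0$ on $(z,1)$, and
$y\leq z$. The lemma follows because $qx/(p+qx)$ is increasing in $x$.
\end{proof}

For the harmonic mean we get a weaker bound.

\begin{lemma}\label{lem:harmonic}
If a system minimizes $\sum_i1/\mu_p(\cA_i)$, then it is saturated, and
$$
e_1(v)+\dots+e_r(v)\leq1\qquad\text{for all $v\in S$.}
$$
\end{lemma}

\begin{proof}
Again saturation is clear. Fix $v\in S$, write $e_i=e_i(v)$, and suppose that
$\sum_\ell e_\ell>1$. Perform the $i$-th exchange with probability
$\theta_i=e_i/\sum_\ell e_\ell$, and call the result $(\cA_1',\dots,\cA_r')$. Only indices
with $e_i>0$ are chosen, so by \eqref{eq:pm} the result is a system.

If $e_i=0$, then $\mu_p(\cA_i)/\mu_p(\cA_i')=p<1$. If $e_i>0$, then $\theta_i<e_i\leq q$,
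and \eqref{eq:pm} gives
$$
\E\,\frac{\mu_p(\cA_i)}{\mu_p(\cA_i')}
=\theta_i\frac q{e_i}+(1-\theta_i)\frac p{1-e_i}
=1-\frac{(e_i-\theta_i)(q-e_i)}{e_i(1-e_i)}\leq1,
$$
with strict inequality unless $e_i=q$. Since $v\in S$, we have $e_i<q$ for some $i$. Hence
$\E\sum_i1/\mu_p(\cA_i')<\sum_i1/\mu_p(\cA_i)$, contrary to minimality.
\end{proof}

We now turn a bound on the $e_i(v)$ into a bound on the measures. For
$\epsilon,z\in(0,1)$ define
\begin{equation}\label{eq:lambda}
\sigma:=\frac{r\epsilon}{1-(1-\epsilon)^r},\qquad
\tau:=z^{-\sigma}\big((p+qz)^r-p^r\big),\qquad
\lambda:=p^r+\tau.
\end{equation}
For a saturated system let
$$
\cW:=\{S\setminus(A_1\cap\dots\cap A_r):A_1\in\cA_1,\dots,A_r\in\cA_r\}.
$$
By Lemma~\ref{lem:support}, every $W\in\cW$ lies in one of the $j$-sets $S\setminus H$
with $H\in\cG$.

\begin{lemma}\label{lem:weight}
Let $\epsilon,z\in(0,1)$. If a saturated system satisfies $\sum_ie_i(v)\leq r\epsilon$ for
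all $v\in S$, then
$$
\prod_{i=1}^r\mu_p(\cA_i)\leq p^{rk}\sum_{W\in\cW}p^{r(j-|W|)}\tau^{|W|}
\leq p^{rk}\,|\cG|\,\lambda^j.
$$
\end{lemma}

\begin{proof}
For sets $A_1,\dots,A_r\subset X$ and $v\in S$, let $d_v$ be the number of indices $i$
with $v\notin A_i$. Put $\phi(0)=1$ and $\phi(d)=z^{d-\sigma}$ for $d\geq1$, and let
$$
\Phi(A_1,\dots,A_r):=\prod_{v\in S}\phi(d_v).
$$

First choose the $A_i$ independently, with $A_i$ distributed according to $\mu_p$
conditioned on $\cA_i$. Fix $v\in S$, and let $x\leq\epsilon$ be the average of the
$e_i(v)$. By the AM--GM inequality and the concavity of $1-(1-x)^r$ we have
$$
\Pr(d_v\geq1)=1-\prod_i(1-e_i(v))\geq1-(1-x)^r
\geq\frac x\epsilon\big(1-(1-\epsilon)^r\big)=\frac{\E d_v}\sigma.
$$
Since $\log z<0$, it follows that
$$
\E\log\phi(d_v)=\big(\E d_v-\sigma\Pr(d_v\geq1)\big)\log z\geq0.
$$
So $\E\log\Phi\geq0$, and Jensen's inequality gives $\E\Phi\geq1$. That is,
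\begin{equation}\label{eq:jensen}
\prod_i\mu_p(\cA_i)\leq\sum_{A_1\in\cA_1,\dots,A_r\in\cA_r}
\Phi(A_1,\dots,A_r)\prod_i\mu_p(\{A_i\}).
\end{equation}

Next extend the sum in \eqref{eq:jensen} to all $r$-tuples of subsets of $X$ for which
$W=S\setminus(A_1\cap\dots\cap A_r)$ belongs to $\cW$. For fixed $W$ the sum factors over
the points. A point outside $S$ contributes $1$, a point of $S\setminus W$ contributes
$p^r$, and a point of $W$ contributes
$$
\sum_{d=1}^r\binom rd q^dp^{r-d}z^{d-\sigma}=\tau.
$$
This proves the first inequality. For the second, note that the sum of
$p^{r(j-|W|)}\tau^{|W|}$ over all subsets $W$ of a $j$-set is $\lambda^j$.
\end{proof}

\section{Results about sparse families}\label{sec:sparse}
Theorems~\ref{thm:AP} and \ref{thm:sparse} both follow from the next statement by a
suitable choice of $z$.

\begin{prop}\label{prop:main}
Let $z\in(0,1)$ satisfy $(p+qz)^r\leq z$, let $\epsilon=qz/(p+qz)$, and define $\lambda$ by
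\eqref{eq:lambda}. Let $\cH$ be $K$-sparse, where $K\lambda<1$. Then cross
$\cH$-intersecting families $\cA_1,\dots,\cA_r$ satisfy \eqref{eq:goal}, with equality iff
they are all equal to the same kernel system. The same conclusion holds for every larger
$r$ and every smaller $p$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:main}}
Take any system that maximizes the product of the measures. Kernel systems show that this
product is at least $p^{rk}$. By Lemmas~\ref{lem:product} and \ref{lem:weight} it is at most
$$
p^{rk}|\cG|\lambda^j\leq p^{rk}(K\lambda)^j.
$$
Hence $j=0$, and Lemma~\ref{lem:support} gives the first conclusion.

Suppose that we have more than $r$ non-empty cross $\cH$-intersecting families. Any $r$ of
them are cross $\cH$-intersecting, and we multiply the resulting inequalities. Equality
forces equality for every choice of $r$ families, so all the families are the same kernel
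system.

Finally let $p'=p^\gamma$ with $\gamma\geq1$. Replacing each family by the up-set it
generates preserves the cross $\cH$-intersecting property, and it strictly increases the
measure of any family that changes. So we may assume that the families are up-sets. By
Fact~\ref{fact:power},
$$
\prod_i\mu_{p'}(\cA_i)\leq\Big(\prod_i\mu_p(\cA_i)\Big)^\gamma.
$$
Thus the bound and the case of equality pass from $p$ to $p'$. \qed

\subsection{Proof of Theorem~\ref{thm:sparse}}
For (i) we may assume that $r=2$. Note that $p\leq\frac13$, and take $z=(p/q)^2$. Then
$p+qz=p/q$, so $(p+qz)^2=z$, $\epsilon=p$ and $\sigma=2/(2-p)$. This gives
$$
\lambda=p^2+p(2-p)(q/p)^{2p/(2-p)}.
$$
From $\log x\leq x/e$ we get
$$
\frac{2p}{2-p}\log\frac qp\leq\frac{2q}{e(2-p)}\leq\frac1e.
$$
Since $e^{1/e}<\frac32$, we have $\lambda<p^2+\frac32p(2-p)<3p\leq1/K$, and
Proposition~\ref{prop:main} applies.

For (ii) we may assume that $p=\frac12$. Take $z=2^{1-r}$. For $r\geq3$ we have
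$(1+z)^r\leq2$, which is the condition $(p+qz)^r\leq z$. Also $\epsilon<z$ and
$(r-1)z\leq\frac12$. From $1-(1-\epsilon)^r\geq r\epsilon-\binom r2\epsilon^2$ it follows that
$$
\sigma\leq\frac1{1-(r-1)\epsilon/2}\leq1+(r-1)z,
$$
and so $z^{1-\sigma}\leq2^{(r-1)^2/2^{r-1}}\leq2^{9/8}<2.2$. Moreover
$(1+z)^r-1\leq rz(1+z)^{r-1}\leq2rz$. Therefore
$$
\lambda=2^{-r}\Big(1+z^{-\sigma}\big((1+z)^r-1\big)\Big)<2^{-r}(1+4.4r)<\frac{5r}{2^r}\leq\frac1K,
$$
and Proposition~\ref{prop:main} applies again. \qed

\subsection{Proof of Theorem~\ref{thm:AP}}
We first check the hypothesis on $\cH$.

\begin{claim}
In both cases $\cH$ is $2$-sparse.
\end{claim}

\begin{proof}
Let $U$ be a set of $k+j$ points. In case (i) write $U=\{u_1<\dots<u_{k+j}\}$. The first
three terms of a $k$-term progression in $U$ are among $u_1,\dots,u_{j+3}$. If its second
term is $u_{i+1}$, then there are at most $i$ choices for the first term and at most
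$j+2-i$ choices for the third. Either choice determines the progression. So the number of
progressions in $U$ is at most
$$
\sum_{i=1}^{j+1}\min\{i,\,j+2-i\}=\Big\lfloor\frac{(j+2)^2}4\Big\rfloor\leq2^j.
$$

In case (ii) we may assume that $U$ contains a $k$-clique $C$. Let $C'$ be any $k$-clique
in $U$. Since $C'$ cannot be extended, $C'\cap C$ consists of all vertices of $C$ that are
adjacent to every vertex of $C'\setminus C$. Thus $C'$ is determined by $C'\setminus C$,
which is a subset of the $j$-set $U\setminus C$.
\end{proof}

The case $(r_0,p_0)=(2,\frac16)$ now follows from Theorem~\ref{thm:sparse}~(i). In the
other two cases it suffices, by Proposition~\ref{prop:main}, to find $z$ with
$\lambda<\frac12$.

For $r=3$ and $p=\frac13$ take $z=\frac1{20}$. Then $(p+qz)^3=\frac{1331}{27000}<z$,
$\epsilon=\frac1{11}$ and $\sigma=\frac{363}{331}<1.1$. Since $20^{1.1}<27$, we get
$$
\lambda<\frac1{27}+27\cdot\frac{331}{27000}<0.37.
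$$
For $r=4$ and $p=\frac12$ take $z=\frac1{11}$. Then $(p+qz)^4=(6/11)^4<0.0886<z$,
$\epsilon=\frac1{12}$ and $\sigma=\frac{6912}{6095}<\frac87$. Since $11^{8/7}<15.6$, we get
$$
\lambda<0.0625+15.6\,(0.0886-0.0625)<0.47.
$$
This proves Theorem~\ref{thm:AP}. \qed

\section{Results about translates}\label{sec:translates}
In this section $X$ is a finite abelian group, $B$ is a $k$-subset of $X$, and
$\cH=\{B+g:g\in X\}$. There is no absolute constant $K$ for which all these families are
$K$-sparse, because $B$ may be close to a union of cosets of a large subgroup. We prove
the following.

\begin{prop}\label{prop:translates}
Let $(r,p)$ be $(2,\frac1{16})$ or $(6,\frac12)$. Then every system satisfies
$$
\sum_{i=1}^r\frac1{\mu_p(\cA_i)}\geq\frac r{p^k},
$$
with equality iff all its families are equal to the same kernel system.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:translates}: Setup}
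Take any system that minimizes the left-hand side. Comparing it with a kernel system, and
using the AM--GM inequality, we get
\begin{equation}\label{eq:lower}
\sum_i\frac1{\mu_p(\cA_i)}\leq\frac r{p^k}
\qquad\text{and}\qquad
\prod_i\mu_p(\cA_i)\geq p^{rk}.
\end{equation}
By Lemma~\ref{lem:support} it is enough to show that $j=0$. Suppose that $j\geq1$.

By Lemma~\ref{lem:harmonic} we can apply Lemma~\ref{lem:weight} with $\epsilon=1/r$. If
$(r,p)=(2,\frac1{16})$, then $\sigma=\frac43$, and $z=\frac1{15}$ gives
$$
\lambda=\frac{1+3\cdot15^{4/3}}{256}<\frac{1+3\cdot37.1}{256}<0.44.
$$
If $(r,p)=(6,\frac12)$, then $\sigma=(1-(5/6)^6)^{-1}<1.6$, and $z=\frac15$ gives
$$
\lambda<\frac{1+5^{1.6}\,(1.2^6-1)}{64}<\frac{1+13.2\cdot2}{64}<0.44.
$$

Let $J=\{g\in X:B+g\subset S\}$. Then $|\cG|\leq|J|$, and $S=J+B$ by
Lemma~\ref{lem:support}. Let $L$ be the subgroup $\{g\in X:S+g=S\}$. By
Fact~\ref{fact:kneser},
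\begin{equation}\label{eq:kneser}
j=|J+B|-|B|\geq|J+L|-|L|.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:translates}: Several cosets}
Suppose that $J$ meets at least two cosets of $L$. Then $|J+L|\geq2|L|$, and
\eqref{eq:kneser} gives $|\cG|\leq|J+L|\leq2j\leq2^j$. By Lemma~\ref{lem:weight},
$$
\prod_i\mu_p(\cA_i)\leq p^{rk}(2\lambda)^j<p^{rk},
$$
which contradicts \eqref{eq:lower}.

\subsection{Proof of Proposition~\ref{prop:translates}: One coset}
Now suppose that $J$ lies in one coset of $L$. Replacing $B$ by a translate, we may assume
that $0\in J\subset L$. Let $R=S\setminus B$, so that $|R|=j$. For $g\in J$ we have
$S+g=S$, and hence $S\setminus(B+g)=R+g$. Thus every member of $\cW$ lies in a translate of
$R$. Each point of $X$ lies in at most $j$ translates of $R$.

Here $|\cG|$ is not bounded in terms of $j$, so we count the members of $\cW$ directly. Let
$V$ be their union.

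\begin{claim}\label{clm:V}
$1\leq|V|\leq2j^2-3j+2$.
\end{claim}

\begin{proof}
Let $V_i=\{v\in S:X\setminus\{v\}\in\cA_i\}$. Since the families are up-sets, we have
$V=V_1\cup\dots\cup V_r$. If $V_i=\emptyset$, then every member of $\cA_i$ contains $S$, so
$\mu_p(\cA_i)\leq p^{k+1}$. If this happened for $r-1$ indices, then we would have
$$
\sum_i\frac1{\mu_p(\cA_i)}>\frac{r-1}{p^{k+1}}\geq\frac r{p^k},
$$
contrary to \eqref{eq:lower}. So we may assume that there are points $v_1\in V_1$ and
$v_2\in V_2$, possibly equal.

Let $N(v)$ be the union of the translates of $R$ that contain $v$. Then
$|N(v)|\leq j(j-1)+1$. If $u\in V_i$ and $v\in V_\ell$ with $i\neq\ell$, then
$\{u,v\}\in\cW$. Indeed, we can take $A_i=X\setminus\{u\}$, $A_\ell=X\setminus\{v\}$, and $X$
from each of the other families. Hence $u\in N(v)$. It follows that $V_1\subset N(v_2)$, and
that $V_i\subset N(v_1)$ for $i\geq2$. It also follows that some translate of $R$ contains
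both $v_1$ and $v_2$, so $|N(v_1)\cap N(v_2)|\geq j$. Therefore
$$
|V|\leq|N(v_1)\cup N(v_2)|\leq2(j^2-j+1)-j,
$$
as claimed.
\end{proof}

Let $1\leq w\leq j$. A point of $V$ lies in at most $j\binom{j-1}{w-1}$ members of $\cW$ of
size $w$. So the number of members of $\cW$ of size $w$ is at most
$$
\frac{|V|}w\,j\binom{j-1}{w-1}=|V|\binom jw.
$$
The last bound also holds for $w=0$, because $|V|\geq1$. The first inequality of
Lemma~\ref{lem:weight} and Claim~\ref{clm:V} now give
$$
\prod_i\mu_p(\cA_i)\leq p^{rk}|V|\lambda^j\leq p^{rk}c_j,
\qquad\text{where } c_j:=(2j^2-3j+2)\,0.44^j.
$$
We have $c_1=0.44$, $c_2<0.78$ and $c_3<0.94$. For $j\geq3$ the factor $2j^2-3j+2$ at most
doubles when $j$ increases by one, so $c_{j+1}<c_j$. Thus $c_j<1$ for all $j\geq1$, which
contradicts \eqref{eq:lower}. This proves Proposition~\ref{prop:translates}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:translates}]
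An $r$-wise $\cH$-intersecting family is $r'$-wise $\cH$-intersecting for all $r'\leq r$.
Passing to the generated up-set, we may assume that $\cF$ is a non-empty up-set. By
Fact~\ref{fact:power}, the bound and the case of equality pass to smaller values of $p$. So
it suffices to treat $(r,p)=(2,\frac1{16})$ and $(r,p)=(6,\frac12)$. For these we apply
Proposition~\ref{prop:translates} to the system $(\cF,\dots,\cF)$.
\end{proof}

\section{An Application to Words}\label{sec:words}
Call a set of words $\cC\subset[s]^X$ {\sl $\cH$-agreeing} if any two of its words agree on
all points of some member of $\cH$. Fixing the letters on one member gives such a set of
size $s^{|X|-k}$. For $s=2$ the largest $\cH$-agreeing set has the same size as the largest
$\cH$-intersecting family \cite{CGFS}. So the following is the analogue of the two
conjectures for larger alphabets.

\begin{theorem}\label{thm:words}
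Suppose that one of the following holds.
\begin{enumerate}
\item $\cH$ is as in Theorem~\ref{thm:translates}, and $s\geq16$.
\item $\cH$ is as in Theorem~\ref{thm:AP}, and $s\geq6$.
\item $\cH$ is $K$-sparse, and $s\geq3K$.
\end{enumerate}
Then every $\cH$-agreeing set $\cC\subset[s]^X$ satisfies $|\cC|\leq s^{|X|-k}$.
\end{theorem}

\begin{proof}
We use the compression of Kleitman \cite{Kl}, in the form given by Frankl and F\"uredi
\cite{FF}. Fix $v\in X$ and a letter $c\neq1$. In each word of $\cC$ with $c$ in position
$v$, replace this letter by $1$, unless the resulting word is already in $\cC$. This
preserves $|\cC|$.

It also preserves the $\cH$-agreeing property. Two words $a$ and $b$ can lose an agreement
only if $a_v=b_v=c$ and exactly one of them, say $a$, is changed. In that case the word $b'$
obtained from $b$ by writing $1$ in position $v$ belongs to $\cC$. The new word $a$ agrees
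with $b$ in exactly the positions where the old word $a$ agrees with $b'$.

Each change increases the total number of $1$'s. So we may assume that $\cC$ is closed under
replacing letters by $1$. Let $\cF$ consist of the sets $\{v:a_v=1\}$ with $a\in\cC$. Given
$a,b\in\cC$, replace $a_v$ by $1$ wherever $a_v=b_v\neq1$. The resulting word is in $\cC$,
and it agrees with $b$ only where $a_v=b_v=1$. Hence $\cF$ is $\cH$-intersecting.
Theorems~\ref{thm:translates}, \ref{thm:AP} and \ref{thm:sparse} with $r=2$ and $p=1/s$ now give
$$
|\cC|\leq\sum_{F\in\cF}(s-1)^{|X|-|F|}=s^{|X|}\mu_{1/s}(\cF)\leq s^{|X|-k},
$$
as required.
\end{proof}

\end{document}
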